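\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\Cov}{\mathbf{Cov}}
\newcommand{\SFF}{\mathrm{SFF}}
\newcommand{\E}{\mathbf E}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Op}{O_\prec}
\newcommand{\bh}{\mathbf h}
\newcommand{\Ew}{E_{\mathrm{wig}}}
\newcommand{\Sw}{S_{\mathrm{wig}}}
\newcommand{\Sr}{S_{\mathrm{res}}}

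\title{The spectral form factor for random matrices by removing one row}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20}
\keywords{Spectral form factor, monoparametric ensemble, Schur complement}

\begin{document}

\begin{abstract}
Cipolloni, Erd\H os and Schr\"oder computed the mean and the variance of the spectral form factor for Wigner matrices and for the monoparametric ensemble, up to times between $N^{1/4}$ and $N^{5/11}$. Their proof combines cumulant expansions, multi-resolvent local laws and a stationary phase analysis. We give a short proof that uses none of the three. It starts from the ordinary local semicircle law and expands the Schur complement formula for a single row. The same computation gives the underlying central limit theorem in both symmetry classes. The time range grows to $N^{1/2-\epsilon}$, and to $N^{1/3-\epsilon}$ for the residual variance.
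\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a chaotic quantum Hamiltonian are expected to be correlated like those of a random matrix, both at the scale of the level spacing and far above it. On the larger scales this is usually tested in Fourier space. For a random matrix the test amounts to a central limit theorem (CLT) for a rapidly oscillating function of the eigenvalues. This paper gives a simple proof of such a theorem.

\subsection{The spectral form factor and the physics picture}
The \emph{spectral form factor} of a Hermitian $N\times N$ matrix $H$ at time $t>0$ is
\[
\SFF(t):=|\av{e^{\ii tH}}|^2,\qquad \av{T}:=N^{-1}\Tr T .
\]
For a Wigner matrix, $\av{e^{\ii tH}}$ should behave like the Fourier transform $e(t):=J_1(2t)/t$ of the semicircle law plus a complex Gaussian of size $\sqrt t/N$. The first term is of order $t^{-3/2}$ and produces the \emph{slope}. The second overtakes it at the \emph{dip}, $t\sim\sqrt N$, and produces the \emph{ramp}, which ends in a \emph{plateau} at $t\sim N$. For the GUE the mean of the SFF can be computed from exact identities \cite{BH,For}.

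\subsection{Results}
Cipolloni, Erd\H os and Schr\"oder \cite{CES} proved this picture, up to an intermediate time, for general Wigner matrices. They also treated the \emph{monoparametric ensemble} $H^s=s_1H_1+s_2H_2$ of Gharibyan, Pattison, Shenker and Wells, in which two Wigner matrices are frozen and only the point $s$ of the unit circle is resampled. We give a new proof of their main results, \cite[Theorems 2.5, 2.7 and 2.8]{CES}. The admissible times are as follows.
\[
\begin{array}{c|ccccc}
 &\E_H\SFF&\Var_H\SFF&\E_H\E_s\SFF&\E_H\Var_s\SFF&\Var_H\E_s\SFF\\ \hline
\text{\cite{CES}}&N^{5/11}&N^{5/17}&N^{3/7}&N^{5/17}&N^{1/4}\\
\text{here}&N^{1/2-\epsilon}&N^{1/2-\epsilon}&N^{1/2-\epsilon}&N^{1/2-\epsilon}&N^{1/3-\epsilon}
\end{array}
\]
The assumptions on the ensembles are unchanged. A few misprints in the statements of \cite{CES}, and some exceptions to them at bounded times, are recorded in Remarks~\ref{rem:compare} and~\ref{rem:exceptions}.

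\subsection{Relation to earlier work}
\subsubsection{The original proof}
In \cite{CES} a Wick theorem is first proved for traces of resolvents. This uses a cumulant expansion, the isotropic local law, and high-probability local laws for products of two and three resolvents of $H^s$ and $H^r$. The fluctuation estimates behind the latter are adapted from earlier papers. The result is then integrated against test functions. The covariance comes out as a double integral with a logarithmic singularity, and its average over $s$ and $r$ requires a separate stationary phase analysis. Later refinements of the CLT in other directions, such as \cite{LS,Rek,EL}, also rely on cumulant expansions.

\subsubsection{Ideas taken from elsewhere}
The closest precursor of our argument is due to Shcherbina \cite{Shc}, who derives a Stein-type equation by removing one row, for a single matrix and at a fixed distance from the real axis. Schur complements also drive the martingale proof of Bai and Yao \cite{BY}. Splitting a resolvent entry into its partial expectation and a fluctuation is standard in proofs of local laws \cite{BK}. That Chebyshev polynomials diagonalise the covariance goes back to Johansson \cite{Joh}; see \cite{Bor,Kar,LRS} for correlated matrices. The resulting Bessel series appears in \cite{CES} for $s=r$. We also take from \cite{CES} the frequency parameter $\tau$ in the Helffer--Sj\"ostrand formula.

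A 2026 work entitled \emph{Universality of spectral form factors} is cited in \cite{EZ}. We have not seen it, and we claim no priority for the longer time range.

\subsection{Summary of the proof}
The Schur complement formula writes $\Tr f(H^s)-\E\Tr f(H^s)$, up to a small error, as $\sum_aA_a$, where $A_a$ has mean zero with respect to row $a$. When $A_a$ is multiplied by other linear statistics, only their dependence on row $a$ matters. To first order, both $A_a$ and this dependence are quadratic forms in the row. The Wick rule, with its fourth cumulant term, therefore follows from the covariance of two quadratic forms.

This covariance contains one product of two resolvents. We need no concentration for it, because it is only tested against other linear statistics, and removing a row once more computes that expectation. The covariance arises directly as a power series in the correlation of $H^s$ and $H^r$. Its average over $s$ and $r$ is then estimated by Parseval's identity.

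\subsection*{Notation and conventions}
We write $a\lesssim b$ for $a\le Cb$, $a\sim b$ for $a\lesssim b\lesssim a$, $a\approx b$ for $a/b\to1$, and $a\ll b$ for $a/b\to0$. For deterministic $a>0$, the notation $X\prec a$, or $X=\Op(a)$, means
\[
\|X\|_{L^q}\le C_{q,\xi}N^\xi a\qquad\text{for all }q<\infty,\ \xi>0,
\]
uniformly in all parameters that are not fixed. By the inequalities of H\"older, Minkowski and Jensen, such bounds may be multiplied, integrated and passed through conditional expectations.

\section{Statement of the main results}

\begin{definition}
A \emph{Wigner matrix} is a real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix whose entries $h_{ab}$, $a\ge b$, are independent and centred. They are identically distributed on the diagonal, and identically distributed below it. We require $\E h_{aa}^2=2/(\beta N)$ and, for $a\ne b$, $\E|h_{ab}|^2=1/N$, as well as $\E h_{ab}^2=0$ if $\beta=2$. All entries satisfy $\E|\sqrt Nh_{ab}|^q\le C_q$ for every $q$. We put $\kappa_4:=N^2\E|h_{12}|^4-1-2/\beta\ge-2/\beta$.
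\end{definition}

\begin{definition}
Let $H_1,H_2$ be independent Wigner matrices with the same $\beta$ and $\kappa_4$, and let $H^s:=s_1H_1+s_2H_2$ for $s\in S^1$. In the \emph{monoparametric ensemble}, $s$ is independent of $H_1,H_2$ and has an $N$-independent density $\rho\in L^2(S^1)$. The subscripts $s$ and $H$ on $\E$ and $\Var$ refer to $s$ and to $(H_1,H_2)$, and $\E_r$ refers to an independent copy $r$ of $s$.
\end{definition}

\subsection{Central limit theorem for correlated Wigner matrices}
Let $\av f_{\rm sc}$ be the integral of $f$ against the semicircle law on $[-2,2]$. For $s,r\in S^1$ set
\[
\theta:=s_1r_1+s_2r_2,\qquad \kappa^{sr}:=\kappa_4(s_1^2r_1^2+s_2^2r_2^2),\qquad w_k^{sr}:=\tfrac2\beta\theta^k+\kappa^{sr}\mathbf 1(k=2).
\]
In terms of the Chebyshev coefficients $c_k(f):=\frac1\pi\int_0^\pi f(2\cos\phi)\cos(k\phi)\dd\phi$, define
\[
B^s(f):=\kappa^{ss}c_4(f)+\mathbf 1(\beta=1)\Big[\frac{f(2)+f(-2)}4-\frac{c_0(f)}2\Big],\qquad
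v^{sr}(f,g):=\sum_{k\ge1}k\,w_k^{sr}c_k(f)c_k(g).
\]
For a frequency $1\le\tau\le N$ and a complex-valued $f\in H^2_{\rm loc}(\mathbf R)$ let
\[
[f]_\tau:=\sup_x\frac{|f(x)|}{1+x^2}+\frac{\|f'\|_{L^2(-4,4)}}\tau+\frac{\|f''\|_{L^2(-4,4)}}{\tau^2},\qquad
\omega:=\frac{\tau^{3/2}}{N^{1/2}},\qquad \sigma:=\sqrt\tau+\omega .
\]
Throughout, $\sigma$ is the size of the fluctuations and $\omega$ is the size of the errors.

\begin{theorem}\label{thm:clt}
Fix $p\ge1$. Let $s,s^1,\dots,s^p\in S^1$ be deterministic, let $[f]_\tau\le1$ and $[f_j]_\tau\le1$, and put $Y_j:=\Tr f_j(H^{s^j})-\E\Tr f_j(H^{s^j})$ and $v_{ij}:=v^{s^is^j}(f_i,f_j)$. Then
\begin{align}
\E\Tr f(H^s)&=N\av f_{\rm sc}+B^s(f)+\Op(\omega),\label{mean}\\
\E\prod_{j=1}^pY_j&=\sum_{P\in{\rm Pair}([p])}\ \prod_{\{i,j\}\in P}v_{ij}+\Op(\omega\sigma^{p-1}).\label{wick}
\end{align}
\end{theorem}

\begin{remark}\label{rem:compare}
We compare this with \cite[Theorem 2.5]{CES}, which uses the norm $\|f\|_\tau=\tau^2\|f\|_\infty+\tau\|f\|_{H^1}+\|f\|_{H^2}\ge\tau^2[f]_\tau$. By homogeneity, the errors in \eqref{mean} and \eqref{wick} for general test functions are of order at most
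\[
\frac{N^\xi\|f\|_\tau}{N^{1/2}\tau^{1/2}}\qquad\text{and}\qquad
\frac{N^\xi(\sigma/\tau)^{p-1}}{N^{1/2}\tau^{p-1/2}}\prod_j\|f_j\|_\tau .
\]
Since $\sigma\le2\tau$, this implies the general bounds of \cite{CES}. It also extends their improved bound $N^{\xi-1/2}\tau^{-3/2}\prod_j\|f_j\|_\tau$, $p\ge2$, from $s^1=\dots=s^p$ to arbitrary $s^j$. (That bound is printed in \cite{CES} without the factor $N^\xi$ which its proof there produces. We can drop the factor when $N^\epsilon\le\tau\le N^{1-\epsilon}$, and keep it otherwise.)

The leading terms agree as well. Put $x=2\cos\phi$ and $y=2\cos\phi'$. Then $2\cos2\phi=x^2-2$ and $2\cos4\phi=x^4-4x^2+2$, which identifies the $\kappa_4$ terms. Moreover $\int_{-2}^2f'(x)\sin(k\phi)\dd x=\pi kc_k(f)$, and with $m_{\rm sc}(x)=-e^{-\ii\phi}$,
\[
V(x,y):=\log\bigg|\frac{1-\theta m_{\rm sc}(x)m_{\rm sc}(y)}{1-\theta m_{\rm sc}(x)\overline{m_{\rm sc}(y)}}\bigg|=2\sum_{k\ge1}\frac{\theta^k}k\sin(k\phi)\sin(k\phi').
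\]
Hence $v^{sr}(f,g)=\frac1{\beta\pi^2}\iint f'(x)g'(y)V(x,y)\dd x\dd y+2\kappa^{sr}c_2(f)c_2(g)$. This is the covariance of \cite{CES} up to misprints there: the sign of $V$, a repeated $f$ in the $\kappa_4$ term, and a lost factor $2$ when that term is evaluated at $e^{\ii tx}$.
\end{remark}

\subsection{SFF for the two ensembles}
Write $\SFF^s:=|\av{e^{\ii tH^s}}|^2$. The Wigner ensemble corresponds to $s=o:=(1,0)$. We abbreviate $J_k:=J_k(2t)$. Since $c_k(e^{\ii t\cdot})=\ii^kJ_k$,
\[
v^{sr}_\pm:=v^{sr}(e^{\ii t\cdot},e^{\pm\ii t\cdot})=\sum_{k\ge1}(\mp1)^kk\,w^{sr}_kJ_k^2,\qquad
u^{sr}:=v_+^{sr}+v_-^{sr}=2\sum_{k\ge2\text{ even}}k\,w_k^{sr}J_k^2 .
\]
The predictions of \cite{CES} are
\[
\Ew:=e(t)^2+\frac{v_-^{oo}}{N^2},\quad \Sw^2:=\Sigma^{oo},\quad \Sr^2:=\E_s\E_r\Sigma^{sr},\quad\text{where}\quad
\Sigma^{sr}:=\frac{2e(t)^2u^{sr}}{N^2}+\frac{(v_+^{sr})^2+(v_-^{sr})^2}{N^4}.
\]
In the next two theorems $\epsilon>0$ is arbitrary and fixed.

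\begin{theorem}[Wigner ensemble]\label{thm:wig}
For $1\ll t\le N^{1/2-\epsilon}$,
\[
\E_H\SFF^o\approx\Ew,\qquad \Var_H\SFF^o\approx\Sw^2 .
\]
\end{theorem}

\begin{theorem}[Monoparametric ensemble]\label{thm:mono}
We have
\begin{align*}
\E_H\E_s\SFF^s&\approx\Ew&&\text{for }1\ll t\le N^{1/2-\epsilon},\\
\E_H\Var_s\SFF^s&\approx\Sw^2-\Sr^2&&\text{for }1\ll t\le N^{1/2-\epsilon},\\
\Var_H\E_s\SFF^s&\approx\Sr^2&&\text{for }1\ll t\le N^{1/3-\epsilon}.
\end{align*}
\end{theorem}

The sizes of the right-hand sides come from the following deterministic lemma.

\begin{lemma}\label{lem:bessel}
Let $t\gg1$. Uniformly in $s,r$ we have $v_-^{ss}\approx4t/(\beta\pi)$, $|v_+^{ss}|\lesssim1$ and $|v_\pm^{sr}|\lesssim t$. For $q=1,2$,
\[
\E_s\E_r|v_\pm^{sr}|^q\lesssim t^{q-1/2},\qquad \E_s\E_r(u^{sr})^q\gtrsim t^{q-1/2}.
\]
\end{lemma}

Consequently, for all $t\gg1$,
\begin{equation}\label{sizes}
\Ew\approx e(t)^2+\frac{4t}{\beta\pi N^2},\qquad
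\Sw^2\approx\frac{4t}{\beta\pi N^2}\Big(2e(t)^2+\frac{4t}{\beta\pi N^2}\Big),\qquad
\Sr\sim t^{-1/4}\Sw .
\end{equation}
Keeping the dominant term gives the slope and ramp asymptotics listed in \cite{CES}, whose constants are those of $\beta=2$. The form \eqref{sizes} remains valid near the zeros of $e(t)$. In particular, for $1\ll t\le N^{1/3-\epsilon}$, averaging over $s$ reduces the variance of the SFF by a factor of exact order $t^{-1/2}$.

The theorems of \cite{CES} are stated for all $t>0$, so we also treat bounded times.

\begin{proposition}\label{prop:bounded}
Let $0<t\lesssim1$ and $N|e(t)|\to\infty$. Then the two formulas above involving $\Ew$ hold. If also $t+\kappa_4+2/\beta\gtrsim1$, then $\Var_H\SFF^o\approx\Sw^2$, $\Var_H\E_s\SFF^s\approx\Sr^2$, and
\begin{equation}\label{corrected}
\E_H\Var_s\SFF^s\approx\E_s\Sigma^{ss}+4N^{-2}e(t)^2J_4^2\Var_s\kappa^{ss}-\Sr^2 .
\end{equation}
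For $\kappa_4=0$ the right-hand side equals $\Sw^2-\Sr^2$.
\end{proposition}

\begin{remark}\label{rem:exceptions}
None of the three provisos can be omitted. First, let $2t$ be the first positive zero of $J_1$, with $\beta=2$ and a fixed $\kappa_4\ne0$. Then $N^2\Ew$ is constant, while $N^2(\E_H\SFF^o-\Ew)\to\kappa_4^2J_4^2\neq0$ by Theorem~\ref{thm:clt}. Second, take $t=1/N$, a Gaussian diagonal, and $|h_{ab}|=N^{-1/2}$ off the diagonal, so that $\kappa_4=-2/\beta$. Then $\SFF^o=1-t^2(\av{H_1^2}-\av{H_1}^2)+\Op(t^4)$ has variance of order $t^4N^{-3}$, whereas $\Sw^2\sim t^4N^{-4}$. Third, for small fixed $t$ the limit of $N^2\Sigma^{ss}$ is $2(2/\beta+\kappa^{ss})t^4+O(t^6)$. So \eqref{corrected} differs from $\Sw^2-\Sr^2$ at leading order if $\kappa_4\ne0$.
\end{remark}

\subsection*{Outline}
Section~\ref{sec:res} lists the inputs and derives the main results from a moment recursion. The recursion is proved in Section~\ref{sec:row}, and Lemma~\ref{lem:bessel} in Section~\ref{sec:bessel}.

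\section{Reduction to resolvents}\label{sec:res}

For $z=x+\ii y$ let
\[
G(z):=(z-H^s)^{-1},\qquad m(z):=\av{(z-\cdot)^{-1}}_{\rm sc},\qquad \eta:=|y|,\qquad\psi:=(N\eta)^{-1/2}.
\]
Note the sign convention. All estimates are uniform on $\{|z|\le C,\ \eta\ge1/(CN)\}$ for any fixed $C$. There $\psi\lesssim1$ and
\begin{equation}\label{m}
z=m+\frac1m,\quad 1\lesssim|m|<1,\quad m'=-\frac{m^2}{1-m^2},\quad 1\lesssim|z^2-4|^{-1/2}\sim|m'|\le\frac{1-|m|}\eta ,
\end{equation}
the last inequality by the Schwarz--Pick lemma. Every error term that we differentiate is holomorphic. By Cauchy's formula on a circle of radius $\eta/2$, \emph{a derivative in $z$ costs a factor $1/\eta$}.

We use two standard results.

\smallskip\noindent
(I) \emph{The local semicircle law} (\cite{EYY}; see \cite[Theorem 2.6 and Sections 9--10]{BK}). For a Wigner matrix, and so for $H^s$ uniformly in $s$,
\[
\av G-m\prec\psi^2,\qquad G_{aa}-m\prec\psi,\qquad \mathbf P(\|H^s\|>3)=O(N^{-q})\ \text{ for every }q.
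\]
The first two bounds are usually stated with high probability and for $\eta\ge N^{-1+\epsilon}$. The present form follows because $\|G\|\lesssim N$ and $\eta|G_{aa}(x+\ii\eta)|$ is nondecreasing in $\eta$.

\smallskip\noindent
(II) \emph{Moments of quadratic forms} \cite[Lemma B.26]{BS}. Let $\mathbf x$ have independent centred entries of variance $1/N$ with $\E|\sqrt Nx_b|^q\le C_q$ for all $q$, and let the matrix $T$ be independent of $\mathbf x$. Then
\[
\|\mathbf x^*T\mathbf x-N^{-1}\Tr T\|_{L^q}\le C'_qN^{-1}\|(\Tr T^*T)^{1/2}\|_{L^q}.
\]

The law (I) is also an input in \cite{CES}. Integrating it directly bounds $\Tr e^{\ii tH^s}-Ne(t)$ by $N^\xi t$, whereas the fluctuation that we must identify is of size $\sqrt t$.

\subsection{Test functions}
Parseval's identity gives
\begin{equation}\label{pars}
\sum_k|c_k(f)|^2\lesssim\|f\|_\infty^2,\qquad\sum_kk^2|c_k(f)|^2\lesssim\|f'\|_2^2,\qquad |v^{sr}(f,g)|\lesssim\|f\|_\infty\|g'\|_2 .
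\end{equation}

\begin{lemma}\label{lem:reduce}
It suffices to prove Theorem~\ref{thm:clt} for functions with $\|f\|_\infty\lesssim\sigma/\sqrt\tau$ and $\|f'\|_2\lesssim\tau$ of the form
\begin{equation}\label{rep}
f(\lambda)=\int\frac{\dd\mu(z)}{z-\lambda},\qquad \dd|\mu|\le\tau^2\eta\,F(x)\,\mathbf 1\Big(|x|\le4,\ \frac1N\le\eta\le\frac2\tau\Big)\dd x\dd y,\qquad\|F\|_2\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
Multiply $f$ by a fixed smooth function that equals $1$ on $[-3,3]$ and is supported in $(-4,4)$. By (I) this changes $\Tr f(H^s)$ by $\Op(1/N)$. Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The Helffer--Sj\"ostrand formula, that is, the Cauchy--Pompeiu formula for $(f(x)+\ii yf'(x))\chi(\tau y)$, writes $f(\lambda)$ as the integral of $(z-\lambda)^{-1}$ against
\[
\frac1{2\pi\ii}\big[yf''(x)\chi(\tau y)+\tau(f(x)+\ii yf'(x))\chi'(\tau y)\big]\dd x\dd y .
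\]
The restriction $\mu$ of this measure to $\eta\ge1/N$ obeys the bound in \eqref{rep} with $F=C(|f|+|f'|/\tau+|f''|/\tau^2)$. The region $\eta<1/N$ contributes
\[
g=-\int_0^{1/N}\eta\,\mathsf P_\eta*f''\dd\eta,\qquad \mathsf P_\eta(x):=\frac\eta{\pi(x^2+\eta^2)} .
\]
Since $\|\mathsf P_\eta'\|_1\lesssim1/\eta$, we have $\|g'\|_2\lesssim\tau^2/N\le\omega\le\tau$. Since $\eta\mathsf P_\eta$ increases with $\eta$, we have $|g|\le N^{-2}\mathsf P_{1/N}*|f''|$. Thus $\|g\|_\infty\lesssim\tau^2N^{-3/2}\le\omega/\sqrt\tau$, and (I) at $\eta=1/N$ gives $\Tr|g|(H^s)+N\av{|g|}_{\rm sc}\prec\tau^2/N\le\omega$.

So $f-g$ has the required form. Replacing $f$ by $f-g$ changes $\Tr f(H^s)$, $N\av f_{\rm sc}$ and $B^s(f)$ by $\Op(\omega)$, and by \eqref{pars} it changes $v_{ij}=O(\sigma^2)$ by $O(\omega\sigma)$. The theorem for the new functions implies $Y_j\prec\sigma$, so it carries over to the old ones.
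\end{proof}

A tilde will mark objects attached to a second parameter $r\in S^1$, a second point $\wt z$ or a second test function. Thus $\wt m=m(\wt z)$ and $\wt G=(\wt z-H^r)^{-1}$. The next lemma says that integration against $\mu$ turns $1/\eta$ into $\tau$.

\begin{lemma}\label{lem:int}
For $\mu,\wt\mu$ as in \eqref{rep}, $\alpha,\wt\alpha\in[0,2]$ and $\theta\in[-1,1]$,
\[
\int\frac{|m'|}{\eta^\alpha}\dd|\mu|\prec\tau^\alpha,\qquad
\iint\frac{|m'|}{|1-\theta m\wt m|}\,\frac{\dd|\mu|\dd|\wt\mu|}{\eta^\alpha\,\wt\eta^{\,\wt\alpha}}\prec\tau^{\alpha+\wt\alpha}.
\]
\end{lemma}

\begin{proof}
As $\tau^2\int_{1/N}^{2/\tau}\eta^{1-\alpha}\dd\eta\prec\tau^\alpha$, it suffices to show that the integrals over $x$ and $\wt x$ are $\prec1$. By \eqref{m}, $\int_{-4}^4|m'|^2\dd x\lesssim\log N$, so $\int|m'|F\dd x\prec1$. This proves the first bound.

For the second we may take $\theta\ge0$, because $m$ is odd. We may then take $\theta=1$, because $|1-m\wt m|\le2|1-\theta m\wt m|$. Put $d_1=|1-m^2|$ and $d_2=|1-m\wt m|$. By \eqref{m},
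\[
d_1,d_2\gtrsim1/N,\qquad|m-\wt m|\lesssim d_1+d_2,\qquad|z-\wt z|\sim|m-\wt m|\,d_2 .
\]
If $d_2\le d_1$, then $|z-\wt z|\lesssim d_1d_2$. Otherwise $|1-\wt m^2|\le d_2+|m-\wt m|\lesssim d_2$. Hence
\[
\frac{|m'|}{|1-m\wt m|}\sim\frac1{d_1d_2}\lesssim\frac1{|x-\wt x|+N^{-2}}+|m'||\wt m'| .
\]
Integrate against $F(x)\wt F(\wt x)$, using Young's inequality for the first term.
\end{proof}

\subsection{The moment recursion and the proof of Theorem~\ref{thm:clt}}

\begin{proposition}\label{prop:rec}
For test functions as in Lemma~\ref{lem:reduce}, formula \eqref{mean} holds. Moreover, for fixed $p\ge2$,
\begin{equation}\label{rec}
\E\prod_{j=1}^pY_j=\sum_{j=2}^pv_{1j}\,\E\Phi_j+\Op(\omega\Lambda^{p-1}),\qquad
\Phi_j:=\prod_{i\ne1,j}Y_i,\qquad\Lambda:=\sigma+\max_j\|Y_j\|_{L^p}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $Y$ be one of the $Y_j$, and apply \eqref{rec} to $\E|Y|^p$ for an arbitrary even $p$. Since $|v_{1j}|\lesssim\sigma^2$ and $\omega\le\sigma\le\Lambda$, we get $\Lambda^p\prec\sigma\Lambda^{p-1}$. Hence $Y_j\prec\sigma$, and the error in \eqref{rec} is always $\Op(\omega\sigma^{p-1})$. Induction on $p$ gives \eqref{wick}.
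\end{proof}

\subsection{Proof of Theorems~\ref{thm:wig} and~\ref{thm:mono}}
Put $n:=Ne(t)$, $R:=n^2+t$ and $\gamma:=tN^{-1/2+\epsilon/2}=o(1)$. By Lemma~\ref{lem:bessel}, uniformly in $s$,
\begin{equation}\label{scales}
N^2\Ew\sim R,\qquad N^4\Sigma^{ss}\approx N^4\Sw^2\sim tR,\qquad N^4\Sr^2\sim\sqrt t\,R .
\end{equation}
Write $\Tr e^{\ii tH^s}=n_s+Y_s$ with $n_s:=\E_H\Tr e^{\ii tH^s}$, and apply Theorem~\ref{thm:clt} with $\tau=t$. It gives $|n_s-n|\lesssim1+\gamma\sqrt t$. It also shows that the joint moments of the variables $Y_s/\sqrt t$ and their conjugates obey the Wick rule up to $O(\gamma)$. From
\[
N^2\SFF^s=|n_s|^2+2\operatorname{Re}(\overline{n_s}\,Y_s)+|Y_s|^2,\qquad|n_s|\lesssim\sqrt R,
\]
we therefore obtain, uniformly in $s$ and $r$,
\begin{align}
N^2\E_H\SFF^s&=|n_s|^2+v_-^{ss}+O(\gamma t)=N^2\Ew+o(\sqrt{tR}),\label{sffmean}\\
N^4\Cov_H(\SFF^s,\SFF^r)&=2\operatorname{Re}\big(\overline{n_sn_r}\,v_+^{sr}+\overline{n_s}\,n_rv_-^{sr}\big)+(v_+^{sr})^2+(v_-^{sr})^2+O(\gamma tR)\notag\\
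&=N^4\Sigma^{sr}+O\big(\gamma tR+\sqrt R\,(|v_+^{sr}|+|v_-^{sr}|)\big).\label{sffcov}
\end{align}
The error in \eqref{sffmean} is $o(R)$ and the error in \eqref{sffcov} is $o(tR)$. By \eqref{scales} this proves Theorem~\ref{thm:wig} and the first line of Theorem~\ref{thm:mono}. Next we use the identities
\begin{equation}\label{total}
\Var_H\E_s\SFF^s=\E_s\E_r\Cov_H(\SFF^s,\SFF^r),\qquad
\E_H\Var_s+\Var_H\E_s=\E_s\Var_H+\Var_s\E_H .
\end{equation}
They give the second line, since $N^4\Var_s\E_H\SFF^s=o(tR)$ by \eqref{sffmean}. Finally, by Lemma~\ref{lem:bessel} the average over $s,r$ of the error in \eqref{sffcov} is $O(\gamma tR+\sqrt{tR})$. This is $o(\sqrt t\,R)$ for $t\le N^{1/3-\epsilon}$, which proves the third line.\qed

\subsection{Proof of Proposition~\ref{prop:bounded}}
Apply Theorem~\ref{thm:clt} with $\tau=1$ to $g_1(x)=\sin(tx)/t$ and $g_2(x)=(\cos(tx)-1)/t^2$. It shows that $\Tr g_1(H^s)$ and $W_s:=\Tr g_2(H^s)-N\av{g_2}_{\rm sc}$ have bounded moments. Since $|n|\to\infty$,
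\[
N^2\SFF^s=(n+t^2W_s)^2+t^2(\Tr g_1(H^s))^2=n^2+2nt^2(W_s+o(1))
\]
in $L^2$, uniformly in $s$. This gives the two expectations. Furthermore, $t^4\Cov_H(W_s,W_r)=u^{sr}/2+o(t^4)$ and $|v_\pm^{sr}|\lesssim t^2$. Up to a term independent of $s$, we have $t^2\E_HW_s=\kappa^{ss}J_4+o(t^2)$. By \eqref{total}, the three variance formulas hold up to additive errors $o(n^2t^4/N^4)$.

It remains to show that $u^{oo}$, $\E_s\E_ru^{sr}$ and $\E_s\E_r(u^{ss}-u^{sr})$ are $\gtrsim t^4$. Apply the same three operations to $w_k^{sr}$. For even $k\ge4$ they give positive constants. For $k=2$ they give at least a positive constant times $\nu:=\kappa_4+2/\beta\ge0$, because
\[
w_2^{sr}=\nu(s_1^2r_1^2+s_2^2r_2^2)+\tfrac4\beta s_1s_2r_1r_2 .
\]
So all three quantities are $\gtrsim\nu J_2^2+J_4^2+J_6^2$. If $t\to0$, then $\nu\gtrsim1$ and $J_2^2\sim t^4$. If $t\sim1$, then $J_4^2+J_6^2\gtrsim1$, since by the recurrence \eqref{besselrec} below a common zero of $J_4$ and $J_6$ would be a zero of every $J_k$.\qed

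\section{Central limit theorem from one row}\label{sec:row}

In this section we prove Proposition~\ref{prop:rec}. Let $\E_a$ be the expectation over the $a$-th row and column of both $H_1$ and $H_2$, and let $Q_a:=1-\E_a$. Let $G^{(a)}$ be the resolvent of $H^s$ with this row and column removed, padded with zeros. Let $h_{aa}$ be the diagonal entry of $H^s$, and $\bh$ the rest of its $a$-th column. Define
\[
Z_a:=h_{aa}+Q_a\bh^*G^{(a)}\bh,\qquad\delta_a:=\av{G^{(a)}}-m,\qquad
\Delta:=\av{G\wt G}-\frac{m\wt m}{1-\theta m\wt m},\qquad\Psi:=\frac1{N\eta\wt\eta}.
\]
Note that $\E_aZ_a=0$, $Q_a\delta_a=0$ and $\psi^2+\wt\psi^2\lesssim\Psi$. The bound (II) also applies to mixed forms $\bh^*T\wt\bh$: take for $\mathbf x$ the columns of $H_1$ and $H_2$ stacked together.

\subsection{The Schur complement expansion}

\begin{lemma}\label{lem:row}
We have $Z_a\prec\psi$, $\delta_a\prec\psi^2$, and
\begin{align}
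G_{aa}&=m+m^2(Z_a+\delta_a)+m^3Z_a^2+\Op(\psi^3),\label{Gaa}\\
\Tr G-\Tr G^{(a)}&=-m'/m-(mZ_a)'+\Op(\psi^2/\eta),\label{incr}\\
N\E_aZ_a\wt Z_a&=\sum_{k\ge1}w_k^{sr}(m\wt m)^{k-1}+\tfrac2\beta\theta^2\Delta+\Op(\Psi).\label{ZZ}
\end{align}
If $r=s$, then $\Delta\prec\Psi$.
\end{lemma}

\begin{proof}
The matrix $G-G^{(a)}$ has rank one and norm at most $2/\eta$. So replacing $G$ by $G^{(a)}$ changes $\av G$ by $O(\psi^2)$, and it changes $\av{G\wt G}$ and $\frac1N\sum_bG_{bb}\wt G_{bb}$ by $O(\Psi)$. In particular $\delta_a\prec\psi^2$ by (I). Then $\av{|G^{(a)}|^2}=|\operatorname{Im}\av{G^{(a)}}|/\eta\prec1/\eta$, and (II) gives $Z_a\prec\psi$.

The Schur complement formula reads
\[
1/G_{aa}=z-h_{aa}-\bh^*G^{(a)}\bh=1/m-Z_a-\delta_a .
\]
Thus $G_{aa}=m+mG_{aa}(Z_a+\delta_a)$. Iterating this and using $G_{aa}\prec1$ gives \eqref{Gaa}. By Cramer's rule, $1/G_{aa}$ is the ratio of the characteristic polynomials of $H^s$ and of its minor. Its logarithmic derivative is therefore
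\[
\Tr G-\Tr G^{(a)}=G_{aa}\,(1/G_{aa})'=\big(m+m^2Z_a+\Op(\psi^2)\big)\big(-m'/m^2-Z_a'+\Op(\psi^2/\eta)\big),
\]
which gives \eqref{incr}.

Let $T,\wt T$ be independent of row $a$, vanish in row and column $a$, and be symmetric if $\beta=1$. Matching the four indices gives
\[
N\E_a\big[(Q_a\bh^*T\bh)(Q_a\wt\bh^*\wt T\wt\bh)\big]=\tfrac2\beta\theta^2\av{T\wt T}+\frac{\kappa^{sr}}N\sum_bT_{bb}\wt T_{bb}.
\]
Also $N\E h_{aa}\wt h_{aa}=2\theta/\beta$. The two bounds in (I) give $\frac1N\sum_bG_{bb}\wt G_{bb}=m\wt m+\Op(\psi^2+\wt\psi^2)$. Hence
\[
N\E_aZ_a\wt Z_a=\tfrac2\beta\theta\big(1+\theta\av{G\wt G}\big)+\kappa^{sr}m\wt m+\Op(\Psi),
\]
and summing a geometric series shows that this is \eqref{ZZ}.

Finally let $r=s$ and, say, $\eta\le\wt\eta$. The resolvent identity and \eqref{m} give $\Delta=(u(z)-u(\wt z))/(\wt z-z)$ with $u=\av G-m$. If $|z-\wt z|\ge\wt\eta/2$, then $\Delta\prec\psi^2/\wt\eta=\Psi$ by (I). Otherwise $u'\prec\Psi$ on the segment from $z$ to $\wt z$.
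\end{proof}

\subsection{Computation of the expectation}
Apply $\E_a$ to \eqref{Gaa} and sum over $a$. By \eqref{incr}, $N\delta_a=\Tr(G-m)+m'/m+\Op(\psi/\eta)$. We evaluate $N\E_aZ_a^2$ by \eqref{ZZ}. Since $N\psi^3=\psi/\eta$, the result is
\begin{equation}\label{loop}
(1-m^2)\Tr(G-m)=\sum_aQ_aG_{aa}+\Big(\frac2\beta-1\Big)\frac{m^3}{1-m^2}+\kappa^{ss}m^5+\Op(\psi/\eta).
\end{equation}
The expansion $(z-2\cos\phi)^{-1}=\frac m{1-m^2}\sum_{k\in\mathbf Z}m^{|k|}e^{\ii k\phi}$ shows that
\begin{equation}\label{ck}
c_k\big((z-\cdot)^{-1}\big)=\frac{m^{k+1}}{1-m^2}=-m^{k-1}m'.
\end{equation}
For this function the bracket in the definition of $B^s$ equals $\sum_{k\ge1}c_{2k}=m^3/(1-m^2)^2$. So the deterministic terms in \eqref{loop} add up to $(1-m^2)B^s((z-\cdot)^{-1})$. Divide \eqref{loop} by $1-m^2$ and integrate against $\mu$, using Lemma~\ref{lem:int} with $\alpha=3/2$:
\begin{equation}\label{linear}
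\Tr f(H^s)=N\av f_{\rm sc}+B^s(f)+\sum_aA_a+\Op(\omega),\qquad A_a:=\int\frac{Q_aG_{aa}}{1-m^2}\dd\mu .
\end{equation}
As $\E_aA_a=0$, this proves \eqref{mean}.

\subsection{The influence of one row}
We need the leading parts of $A_a$ and of $D_a:=Q_a\Tr f(H^s)$. For $u$ holomorphic off the real axis put
\[
\cL[u]:=-\int m'u\dd\mu,\qquad\cM[u]:=-\int(mu)'\dd\mu .
\]
By \eqref{ck},
\begin{equation}\label{LM}
\cL[m^{k-1}]=c_k(f),\qquad\cM[m^{k-1}]=kc_k(f).
\end{equation}
By Lemma~\ref{lem:int}, a holomorphic function of $(z,\wt z)$ that is $\Op(\Psi)$ is mapped by
\begin{equation}\label{tensor}
\cL\otimes\wt\cL,\quad\cL\otimes\wt\cM,\quad\cM\otimes\wt\cM\qquad\text{to}\qquad\Op(\omega^2/\tau),\quad\Op(\omega^2),\quad\Op(\tau\omega^2),
\end{equation}
respectively.

\begin{lemma}\label{lem:size}
We have
\[
A_a=\cL[Z_a]+\Op\Big(\frac\omega{\sqrt{N\tau}}\Big)\prec\frac\sigma{\sqrt{N\tau}},\qquad
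D_a=\cM[Z_a]+\Op\Big(\omega\sqrt{\frac\tau N}\Big)\prec\sigma\sqrt{\frac\tau N}.
\]
\end{lemma}

\begin{proof}
Apply $Q_a$ to \eqref{Gaa} and \eqref{incr}. This gives $Q_aG_{aa}=m^2Z_a+\Op(\psi^2)$ and $Q_a\Tr G=-(mZ_a)'+\Op(\psi^2/\eta)$. After integration the errors become $\tau/N$ and $\tau^2/N$, as claimed.

For the sizes, we integrate before applying (II). We have $\cL[Z_a]=\cL[1]h_{aa}+Q_a\bh^*T\bh$ with $T=\cL[G^{(a)}]$. Let $\wt\cL$ be the functional of $\overline f$, whose measure is the conjugate of $\mu$ reflected in the real axis. Then $T^*=\wt\cL[G^{(a)}]$. By the last assertion of Lemma~\ref{lem:row}, followed by \eqref{LM}, \eqref{tensor} and \eqref{pars},
\begin{align*}
|\cL[1]|^2+\av{TT^*}&=(\cL\otimes\wt\cL)\big[1+\av{G^{(a)}(z)G^{(a)}(\wt z)}\big]\\
&=(\cL\otimes\wt\cL)\Big[\sum_{k\ge1}(m\wt m)^{k-1}+\Op(\Psi)\Big]=\sum_{k\ge1}|c_k(f)|^2+\Op(\omega^2/\tau)\prec\sigma^2/\tau .
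\end{align*}
So $\cL[Z_a]\prec\sigma/\sqrt{N\tau}$ by (II). With $\cM$ in place of $\cL$, the same display gives $\sum_kk^2|c_k(f)|^2+\Op(\tau\omega^2)\prec\tau\sigma^2$. So $\cM[Z_a]\prec\sigma\sqrt{\tau/N}$.
\end{proof}

\subsection{The Wick recursion}
From now on $A_a$ and $\cL$ belong to $(f_1,s^1)$, while $D_{aj}:=Q_aY_j$ and $\cM_j$ belong to $(f_j,s^j)$. Put $d:=\sigma\sqrt{\tau/N}$, so that $D_{aj}\prec d$, $d\le\sigma$ and $d\le2\omega$. Expectations of products are bounded by H\"older's inequality, in which each factor $Y_i$ or $\E_aY_i$ costs $\Lambda$.

By \eqref{linear}, $Y_1=\sum_aA_a+\Op(\omega)$. In $\E[A_aY_2\cdots Y_p]$ substitute $Y_i=\E_aY_i+D_{ai}$ and expand.
\begin{itemize}
\item The term with no factor $D_{ai}$ vanishes, because $\E_aA_a=0$.
\item The terms with two or more such factors contribute $\Op(\sigma^2d\Lambda^{p-3})=\Op(\omega\Lambda^{p-1})$ after summation over $a$, by Lemma~\ref{lem:size}.
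\item In the term whose only such factor is $D_{aj}$, we may replace $A_aD_{aj}$ by $\E_a[A_aD_{aj}]$. We then change each remaining $\E_aY_i$ back to $Y_i$, at the same cost as in the previous item.
\end{itemize}
Therefore
\begin{equation}\label{stein}
\E\prod_{j=1}^pY_j=\sum_{j=2}^p\sum_a\E\big[\E_a[A_aD_{aj}]\,\Phi_j\big]+\Op(\omega\Lambda^{p-1}).
\end{equation}
Fix $j$ and take $s=s^1$, $r=s^j$. Lemma~\ref{lem:size}, followed by \eqref{ZZ}, \eqref{LM} and \eqref{tensor}, gives
\[
N\E_a[A_aD_{aj}]=(\cL\otimes\cM_j)\big[N\E_aZ_a\wt Z_a\big]+\Op(\omega\sigma)=v_{1j}+\tfrac2\beta\theta^2(\cL\otimes\cM_j)[\Delta]+\Op(\omega\sigma).
\]
So \eqref{rec} follows from \eqref{stein} once we show that
\begin{equation}\label{goal}
(\cL\otimes\cM_j)\big[\E[\Delta\Phi_j]\big]\prec\omega^2\Lambda^{p-2}.
\end{equation}
For $r=s$ this is immediate from $\Delta\prec\Psi$, and the proof for the Wigner ensemble is complete.

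For general $r$ we remove a row once more. We claim that for $\eta,\wt\eta\lesssim1/\tau$,
\begin{equation}\label{weak}
(1-\theta m\wt m)\,\E[\Delta\Phi_j]\prec\Psi\Lambda^{p-2}.
\end{equation}
By symmetry assume $\eta\le\wt\eta$, so that $\Psi=\psi^2/\wt\eta$. The inequality $|z-\lambda|^{-1}\lesssim\int_\eta^\infty|x+\ii y'-\lambda|^{-2}\dd y'$ and (I) give $\av{|G|}\prec1$. Hence $\av{G\wt G}\prec1/\wt\eta$. For $b\ne a$ we have $G_{ab}=G_{aa}(\bh^*G^{(a)})_b$ and $\wt G_{ba}=(\wt G^{(a)}\wt\bh)_b\wt G_{aa}$, so
\[
(G\wt G)_{aa}=G_{aa}\wt G_{aa}U_a,\qquad U_a:=1+\bh^*G^{(a)}\wt G^{(a)}\wt\bh .
\]
By \eqref{Gaa}, $\E_aG_{aa}=m+\Op(\psi^2)$ and $Q_aG_{aa}\prec\psi$, and likewise for $\wt G_{aa}$. For the third factor, the rank-one bound and (II) give
\[
\E_aU_a=1+\theta\av{G\wt G}+O(\Psi)\prec1/\wt\eta,\qquad Q_aU_a\prec\psi/\wt\eta .
\]
Split each of the three factors by $1=\E_a+Q_a$. Terms with exactly one $Q_a$ vanish under $\E_a$, so
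\[
\E_a(G\wt G)_{aa}=m\wt m\big(1+\theta\av{G\wt G}\big)+\Op(\Psi),\qquad Q_a(G\wt G)_{aa}\prec\psi/\wt\eta .
\]
Averaging over $a$ yields
\[
(1-\theta m\wt m)\Delta=\frac1N\sum_aQ_a(G\wt G)_{aa}+\Op(\Psi).
\]
Multiply by $\Phi_j$ and take the expectation. Since $d\le\Lambda\sqrt{\tau/N}\lesssim\Lambda\psi$,
\[
\E\big[\Phi_j\,Q_a(G\wt G)_{aa}\big]=\E\Big[\Big(\Phi_j-\prod_{i\ne1,j}\E_aY_i\Big)Q_a(G\wt G)_{aa}\Big]\prec d\Lambda^{p-3}\,\frac\psi{\wt\eta}\lesssim\Psi\Lambda^{p-2}.
\]
This proves \eqref{weak}.

By \eqref{m}, $|\wt m'|\le|1-\theta m\wt m|/\wt\eta$, so a $\wt z$-derivative of $(1-\theta m\wt m)^{-1}$ also costs only a factor $1/\wt\eta$. Thus \eqref{weak} and Lemma~\ref{lem:int} give
\[
(\cL\otimes\cM_j)\big[\E[\Delta\Phi_j]\big]\prec\frac{\Lambda^{p-2}}N\iint\frac{|m'|}{|1-\theta m\wt m|}\,\frac{\dd|\mu|\dd|\wt\mu|}{\eta\,\wt\eta^{\,2}}\prec\frac{\tau^3}N\Lambda^{p-2}.
\]
This is \eqref{goal}, and Proposition~\ref{prop:rec} is proved.\qed

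\section{Bessel series calculations}\label{sec:bessel}

We now prove Lemma~\ref{lem:bessel}. We use the expansion $e^{2\ii t\cos\phi}=\sum_{k\in\mathbf Z}\ii^kJ_ke^{\ii k\phi}$ and the classical relations \cite{Wat}
\begin{equation}\label{besselrec}
kJ_k=t(J_{k-1}+J_{k+1}),\qquad\partial_tJ_k=J_{k-1}-J_{k+1},\qquad J_0^2+J_1^2\approx\frac1{\pi t}\quad(t\to\infty).
\end{equation}
All sums below run over $k\ge1$. The term with $\kappa^{sr}$ contributes $O(1)$ to $v^{sr}_\pm$ and to $u^{sr}$, so we may take $w_k^{sr}=\frac2\beta\theta^k$.

\emph{The case $s=r$.} By \eqref{besselrec} both of the following sums telescope:
\[
\sum(-1)^kkJ_k^2=-tJ_0J_1=O(1),\qquad\partial_t\sum kJ_k^2=2t(J_0^2+J_1^2)\to\frac2\pi .
\]
Hence $|v_+^{ss}|\lesssim1$, $v_-^{ss}\approx4t/(\beta\pi)$ and $|v_\pm^{sr}|\lesssim t$.

\emph{Upper bounds.} Parseval's identity for $e^{2\ii t\cos\phi}$ and for its second derivative, combined with H\"older's inequality, gives
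\begin{equation}\label{moments}
\sum k^\alpha J_k^2\lesssim t^\alpha,\qquad0\le\alpha\le4 .
\end{equation}
The angle between $s$ and $r$ has a bounded density, since $\rho\in L^2$. So $\E_s\E_r|\theta|^k\lesssim\int_0^\pi|\cos\phi|^k\dd\phi\lesssim k^{-1/2}$. By Minkowski's inequality and \eqref{moments},
\[
\big(\E_s\E_r|v_\pm^{sr}|^q\big)^{1/q}\lesssim\sum k^{1-1/(2q)}J_k^2\lesssim t^{1-1/(2q)} .
\]

\emph{Lower bounds.} Parseval's identity for the derivative of $\cos(2t\cos\phi)$ gives
\[
\sum_{k\text{ even}}k^2J_k^2=\frac{2t^2}\pi\int_0^\pi\sin^2\phi\,\sin^2(2t\cos\phi)\dd\phi=\frac{t^2}2\big(1-e(2t)\big)\approx\frac{t^2}2 .
\]
By \eqref{moments} with $\alpha=4$, the terms with $k>Ct$ contribute at most $t^2/4$ if $C$ is a large constant. Hence $\sum_{k\le Ct,\ k\text{ even}}kJ_k^2\gtrsim t$.

Cut the circle into $\lceil2\pi\sqrt t\,\rceil$ equal arcs. By the Cauchy--Schwarz inequality, $s$ and $r$ lie in the same arc with probability $\gtrsim t^{-1/2}$. On this event $\theta\ge1-1/t$, so $\theta^k\gtrsim1$ for $k\le Ct$, and $u^{sr}\gtrsim t$. Off this event $u^{sr}\ge0$, because only even powers of $\theta$ occur. Therefore $\E_s\E_r(u^{sr})^q\gtrsim t^{q-1/2}$.\qed

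\end{document}
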